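\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{Z}_{\geq0}}
\def\UU{\mathcal{U}}
\def\FF{\mathcal{F}}
\def\a{\mathfrak{a}}
\def\g{\mathfrak{g}}
\def\k{\mathfrak{k}}
\def\l{\mathfrak{l}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\gl{\mathfrak{gl}}
\def\osp{\mathfrak{osp}}
\def\ab{\mathfrak{ab}}
\def\ol{\overline}
\def\sub{\subseteq}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Cartan-Helgason theorem for supersymmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sherman determined the spherical highest weights of the supersymmetric pairs, treating all bases of the restricted root system for some pairs and selected bases for the others. We give a short proof that covers every base for all of these pairs. It rests on two commutator identities and a specialization argument. It does not use the classification of rank one pairs, the representation theory of $\osp(2|2n)$, or the classical Cartan-Helgason theorem. We also correct four entries in the original table of spherical weights.
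\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

The Cartan-Helgason theorem \cite{H} lists the highest weights that occur in the polynomial functions on a symmetric space. In Lie algebra terms, they are the weights $\lambda$ of a Cartan subspace for which
\[
\la\lambda,\beta\ra:=(\lambda,\beta)/(\beta,\beta)
\]
is a non-negative integer for each positive restricted root $\beta$. For Lie superalgebras the conditions coming from even roots remain necessary, but they are not sufficient.

\subsection{The question in the super setting}
Let $\g$ be $\gl(m|n)$, $\osp(m|2n)$, or an exceptional simple Lie superalgebra, over an algebraically closed field $\Bbbk$ of characteristic $0$. Fix a nondegenerate even invariant form and an involution $\theta$ preserving it, with eigenspace decomposition $\g=\k\oplus\p$, $\k=\g^\theta$. Let $\a\sub\p_{\ol0}$ be a Cartan subspace and $\Delta\sub\a^*$ the set of restricted roots. We assume that the centralizer of $\a$ is $\m\oplus\a$ with $\m\sub\k$. Each base $\Sigma$ of $\Delta$ then gives an Iwasawa decomposition
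\[
\g=\k\oplus\a\oplus\n_\Sigma,\qquad \n_\Sigma=\bigoplus_{\beta\in\Delta^+_\Sigma}\g_\beta .
\]
The pairs $(\g,\k)$ in question are listed in Table \ref{t:roots}.

A weight $\lambda\in\a^*$ is \emph{$\Sigma$-spherical} if some finite-dimensional $\g$-module $V$ with $(V^*)^\k\neq0$ is generated by an eigenvector for $\m\oplus\a\oplus\n_\Sigma$ of weight $\lambda$. The problem is to find the set $P_\Sigma^+$ of these weights.

\subsection{Previously known results}
Alldridge and Schmittner \cite{AS} proved that sufficiently large weights satisfying the even conditions are spherical. Sherman \cite[Thm.~1.1]{Sh} determined $P^+_\Sigma$ for all bases for one list of pairs, and for particular bases for the rest. His method extends Serganova's use of odd reflections \cite{Se2} to restricted roots.

For regular simple roots, that proof classifies the rank one pairs, constructs spherical modules case by case, and invokes the classical theorem. For singular roots it separates the isotropic and non-isotropic cases, and the latter depends on computations with $\osp(2|2n)$-modules from \cite[Sec.~10]{ShS}. Certain \emph{critical} weights can be followed through only one reflection, and this is the reason for the restriction on the base. The recent paper \cite{RSSS} builds on this theory and also uses the rank one classification. We know of no other proof of Sherman's theorem.

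\subsection{Main result}
Let $\Delta_0$ be the restricted root system of $(\g_{\ol0},\k_{\ol0})$. Take the simple roots of $\Delta_0^+=\Delta_0\cap\Delta_\Sigma^+$, and replace each by its double if the double is a root. We write $\Pi$ for the resulting set of \emph{principal roots}, and put
\[
P_\Pi^+=\{\lambda\in\a^*:\la\lambda,\gamma\ra\in\N\text{ for all }\gamma\in\Pi\}.
\]
A root $\alpha$ is \emph{singular} if it has no multiple in $\Delta_0$. In that case $\dim\g_\alpha=(0|2n_\alpha)$ for an integer $n_\alpha$. For singular $\alpha\in\Sigma$, let $r_\alpha\Sigma$ be the base whose positive roots are those of $\Sigma$, with $\alpha$ replaced by $-\alpha$. It has the same principal roots as $\Sigma$. Define
\begin{equation}\label{e:refl}
r_\alpha\lambda=\lambda-2d_\alpha(\lambda)\alpha,
\end{equation}
where $d_\alpha(\lambda)$ is the least $d\in\{0,\dots,n_\alpha-1\}$ with $(\lambda-d\alpha,\alpha)=0$, and $d_\alpha(\lambda)=n_\alpha$ if there is no such $d$. The passage from $(\Sigma,\lambda)$ to $(r_\alpha\Sigma,r_\alpha\lambda)$ is a \emph{singular reflection}. Following \cite{Sh}, we call $\lambda$ \emph{$\alpha$-critical} if $(\alpha,\alpha)\ne0$ and $\la\lambda,\alpha\ra\in\{n_\alpha+1,\dots,2n_\alpha\}$. For non-critical weights \eqref{e:refl} is Sherman's rule; we apply it to all weights.

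Section \ref{s:chains} gives, for each $\gamma\in\Pi$, an explicit sequence of singular reflections that makes $\gamma$ or $\gamma/2$ simple. Let $\lambda^\gamma$ be the image of $\lambda$ under this sequence.

\begin{thm}\label{main}
Let $(\g,\k)$ be any pair in Table \ref{t:roots} and let $\Sigma$ be any base. For $\lambda\in\a^*$ the following are equivalent:
\begin{enumerate}
\item $\lambda\in P_\Sigma^+$;
\item $\lambda$, and every weight obtained from it by a sequence of singular reflections, lies in $P_\Pi^+$;
\item $\lambda\in P_\Pi^+$, and $\la\lambda^\gamma,\gamma\ra\in\N$ for all $\gamma\in\Pi$.
\end{enumerate}
In particular, for the bases in Table \ref{t:weights} the set $P^+_\Sigma$ is as shown there.
\end{thm}

Table \ref{t:roots} contains all the pairs of \cite[Thm.~1.1]{Sh}, and Table \ref{t:weights} contains all the bases tabulated in \cite{Sh}. So we recover that theorem and remove its restriction on the base. Four of the tabulated answers need correction; see Section \ref{s:compare}.

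\subsection{Method of proof}
We keep the plan of \cite{Se2,Sh}, which is to reflect until a given principal root is simple. We carry it out inside the dual of $\UU\g$, a standard model for functions on a symmetric superspace (see e.g.~\cite{SV}), where a highest weight vector cannot vanish at $1$. There are three steps.

First, a product formula (Lemma \ref{l:product}) treats all singular roots at once, and also gives the necessary conditions. It is the Taylor expansion of the classical $SL(2)$ formula for the Iwasawa projection.

Second, a cubic identity (Lemma \ref{l:regular}) treats all regular simple roots at once. It is an algebraic form of the equation $F'''+4F'=0$ that the first eigenfunctions of a projective space satisfy along geodesics; compare \cite{T}.

Third, we avoid critical weights by moving $\lambda$ with $\la\lambda,\gamma\ra$ fixed and then specializing. Kac and Wakimoto use Zariski density on such a hyperplane for ordinary odd reflections in \cite[Sec.~1]{KW}.

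Apart from the description of the restricted root systems, the proof needs only the PBW theorem and the representation theory of $\mathfrak{sl}(2)$.

\subsection{Outline}
Section 2 records the root data and the sequences of reflections. The equivalence in Theorem \ref{main} is proved in Section 3, and Table \ref{t:weights} is derived from it in Section 4.

\section{Restricted root systems}

\subsection{Conventions}
To avoid signs, let $R$ be a Grassmann algebra on infinitely many generators, and call the elements of $(R\otimes E)_{\ol0}$ the \emph{points} of a super vector space $E$. Even multilinear maps extend to points. The points of $\g$ form an ordinary Lie algebra over $R_{\ol0}$, on which the form is symmetric and invariant. By polarization, the coefficients of the tensors $P^{\otimes k}$, for $P$ a point of $E$, span the supersymmetric tensors in $E^{\otimes k}$.

Since $\k\perp\p$, the form is nondegenerate on $\a$. Let $t_\beta\in\a$ correspond to $\beta\in\a^*$. If $\beta\in\Delta$, $Y$ is a point of $\g_{-\beta}$, and $X=-\theta Y$, then
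\begin{equation}\label{e:XY}
Y-X\text{ is a point of }\k,\qquad [X,Y]=(X,Y)\,t_\beta.
\end{equation}
Indeed, $[X,Y]$ centralizes $\a$ and is negated by $\theta$. It is therefore a point of $\a$, and invariance of the form identifies it.

The pairing $(\theta y,y')$ on $\g_{-\beta}$ is nondegenerate. On the odd part it is symplectic, so that part has even dimension. On the even part it is symmetric. Hence for $\gamma\in\Pi$ we can choose an even $y_\gamma\in\g_{-\gamma}$ such that $x_\gamma=-\theta y_\gamma$ satisfies $(x_\gamma,y_\gamma)=2/(\gamma,\gamma)$. By \eqref{e:XY}, $x_\gamma$ and $y_\gamma$ generate a copy of $\mathfrak{sl}(2)$, and $[x_\gamma,y_\gamma]$ acts on vectors of weight $\lambda$ by $2\la\lambda,\gamma\ra$.

\subsection{Supersymmetric pairs}
Table \ref{t:roots} lists the pairs and their restricted roots; see \cite{Se1} and \cite[Sec.~5.2]{ShI}. In rows 1--9, $\a^*$ has an orthogonal basis $\epsilon_1,\dots,\epsilon_r,\nu_1,\dots,\nu_s$, and the form is normalized by $(\epsilon_i,\epsilon_i)=1$, $(\nu_j,\nu_j)=\kappa$. Roots are given up to sign, and
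\[
\Phi=\{\epsilon_i\pm\epsilon_j,\ \nu_i\pm\nu_j\ (i<j),\ \ 2\nu_j\}.
\]
Every root not shown is one half of an even root that is shown. We have $n_\alpha=1$ unless the table says otherwise. In rows 1--5 the data can be read off from the $\a$-weights of the standard module. In rows 6--10 one deletes the coordinates that vanish on $\a$ from the usual list of roots.

\begin{table}[ht]
\caption{Restricted roots}\label{t:roots}
\centering\footnotesize\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|c|l|l|}
\hline
&$(\g,\k)$&$\kappa$&even roots&singular roots\\ \hline
1&$(\gl(r|2s),\osp(r|2s))$&$-\frac12$&$\epsilon_i-\epsilon_j,\ \nu_i-\nu_j$&$\epsilon_i-\nu_j$\\ \hline
2&$(\gl(m|n),\gl(r|s)\times\gl(m-r|n-s))$&$-1$&$\Phi,\ 2\epsilon_i$&$\epsilon_i\pm\nu_j$\\
&$2r\le m,\ 2s\le n$&&&\\ \hline
3&$(\osp(2m|2r),\gl(m|r))$, \ $s=\lfloor m/2\rfloor$&$-\frac12$&$\Phi,\ 2\epsilon_i$&$\epsilon_i\pm\nu_j$\\ \hline
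4&$(\osp(m|2n),\osp(r|2s)\times\osp(m-r|2n-2s))$&$-\frac12$&$\Phi,\ \epsilon_i$&$\epsilon_i\pm\nu_j$\\
&$2r<m,\ 2s\le n$&&&\\ \hline
5&$(\osp(2r|2n),\osp(r|2s)\times\osp(r|2n-2s))$&$-\frac12$&$\Phi$&$\epsilon_i\pm\nu_j$; if $p>0$,\\
&$p:=n-2s\ge0$&&&also $\epsilon_i$, with $n_{\epsilon_i}=p$\\ \hline
6&$(\mathfrak d(2,1;a),\osp(2|2)\times\mathfrak{so}(2))$&$\ne0,-1$&$2\epsilon_1,\ 2\nu_1$&$\epsilon_1\pm\nu_1$\\ \hline
7&$(\ab(1|3),\mathfrak{sl}(1|4))$&$-3$&$\epsilon_1,\ \nu_1$&$\frac12(\epsilon_1\pm\nu_1)$, \ $n_\alpha=2$\\ \hline
8&$(\ab(1|3),\mathfrak{gosp}(2|4))$, \ $r=2,\ s=1$&$-3$&$\epsilon_1\pm\epsilon_2,\ \epsilon_i,\ \nu_1$&$\frac12(\epsilon_1\pm\epsilon_2\pm\nu_1)$\\ \hline
9&$(\ab(1|3),\mathfrak d(2,1;2)\times\mathfrak{sl}(2))$, \ $r=3,\ s=0$&&$\epsilon_i\pm\epsilon_j,\ \epsilon_i$&$\frac12(\epsilon_1\pm\epsilon_2\pm\epsilon_3)$\\ \hline
10&$(\mathfrak{ag}(1|2),\mathfrak d(2,1;3))$&&$G_2$&none\\ \hline
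\end{tabular}
\end{table}

\subsection{Chains of reflections}\label{s:chains}
A \emph{chain} for $\gamma\in\Pi$ is a sequence of singular roots $\alpha_1,\dots,\alpha_l$, possibly empty, such that
\[
\Sigma_0=\Sigma,\qquad\alpha_i\in\Sigma_{i-1},\qquad\Sigma_i=r_{\alpha_i}\Sigma_{i-1},
\]
and $\gamma$ or $\gamma/2$ lies in $\Sigma_l$. We now fix one chain for each $\gamma$.

Regard the $\epsilon_i,\nu_j$ as real coordinates. Every positive system has a unique base \cite[Sec.~5]{ShI}. So bases correspond to the chambers cut out by the root hyperplanes, simple roots correspond to walls, and $r_\alpha$ crosses the wall $\alpha=0$. In rows 1--9 we may permute coordinates and, outside row 1, change their signs, so that the chamber of $\Sigma$ contains a generic element with
\begin{equation}\label{e:order}
\epsilon_1>\dots>\epsilon_r>0,\qquad \nu_1>\dots>\nu_s>0 .
\end{equation}
Then $\Pi$ consists of the $\epsilon_i-\epsilon_{i+1}$, the $\nu_j-\nu_{j+1}$, the multiples of $\epsilon_r$ and $\nu_s$ shown among the even roots, and, in row 5 with $r\ge2$, the root $\epsilon_{r-1}+\epsilon_r$.

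\begin{enumerate}
\item[(a)] In rows 1--6, suppose that $\gamma$ is $x-x'$, $x$ or $2x$ for coordinates $x,x'$. Decrease $x$ until $\gamma$ vanishes. The walls crossed form a chain. It consists of the roots $x-y$, where $y$ runs over the coordinates of the other kind that $x$ passes.
\item[(b)] In row 5, suppose that $\gamma=\epsilon_{r-1}+\epsilon_r$. Decrease $\epsilon_r$ until $\gamma$ vanishes. The chain consists of some roots $\epsilon_r-\nu_j$ with $j$ increasing, then $\epsilon_r$ if $p>0$, and then some roots $\epsilon_r+\nu_j$.
\item[(c)] In rows 7--10, take a shortest chain. In row 10 it is empty. In rows 7 and 9 the region \eqref{e:order} is cut into two chambers, by $\epsilon_1=\nu_1$ and by $\epsilon_1=\epsilon_2+\epsilon_3$ respectively, so $l\le1$. In row 8 it is cut into three by $\nu_1=\epsilon_1\pm\epsilon_2$. In order of increasing $\nu_1$, their simple principal roots are $\{\epsilon_2,\nu_1\}$, $\{\epsilon_1-\epsilon_2\}$ and $\{\epsilon_1-\epsilon_2,\epsilon_2\}$. So $l\le 1$, except for the chain $\frac12(\nu_1-\epsilon_1-\epsilon_2)$, $\frac12(\nu_1-\epsilon_1+\epsilon_2)$ for $\gamma=\nu_1$.
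\end{enumerate}
In cases (a) and (c), the roots $\alpha_1,\dots,\alpha_l,\gamma$ are linearly independent.

\section{Spherical weights}

\subsection{Highest weight functions}
Let $\FF$ be the space of linear forms on $\UU\g$ that vanish on $\k\,\UU\g$. It is a $\g$-module under $(xf)(u)=f(ux)$, and $\varphi(f)=f(1)$ is an even $\k$-coinvariant on it. For any $\g$-module $V$ and any $\psi\in(V^*)^\k$ there is a $\UU\g$-linear map
\begin{equation}\label{e:coeff}
V\to\FF,\qquad v\mapsto\big(u\mapsto\psi(uv)\big).
\end{equation}

By PBW, restriction identifies $\FF$ with $\UU(\a\oplus\n_\Sigma)^*$ as an $(\a\oplus\n_\Sigma)$-module. Let $f_\Sigma^\lambda\in\FF$ correspond to the character $\lambda$ of $\UU(\a\oplus\n_\Sigma)$. Then $f_\Sigma^\lambda$ is even, $f_\Sigma^\lambda(u)$ is a polynomial in $\lambda$ for each $u\in\UU\g$, and
\begin{equation}\label{e:unique}
\{f\in\FF\text{ of weight }\lambda:\n_\Sigma f=0\}=\Bbbk f_\Sigma^\lambda,\qquad\varphi(f^\lambda_\Sigma)=1.
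\end{equation}
For $x\in\m$, the vector $xf_\Sigma^\lambda$ lies in this line and is killed by $\varphi$, so it is zero.

Put $V_\Sigma(\lambda)=\UU\g\, f_\Sigma^\lambda$. Its weights lie in $\lambda-\N\Sigma$. Hence, for $\alpha\in\Sigma$,
\begin{equation}\label{e:wall}
\g_\beta w=0\quad\text{if }\beta\in\Delta_\Sigma^+\setminus\Q\alpha\text{ and }w\in V_\Sigma(\lambda)\text{ has weight in }\lambda+\Q\alpha.
\end{equation}

\subsection{Integrability}
For $\gamma\in\Pi$, call $V_\Sigma(\lambda)$ \emph{$\gamma$-integrable} if $y_\gamma$ acts on it locally nilpotently. Since $\operatorname{ad}y_\gamma$ is nilpotent on $\g$, it is equivalent to ask that a power of $y_\gamma$ kill $f^\lambda_\Sigma$.

\begin{lemma}\label{l:int}
We have $\lambda\in P_\Sigma^+$ if and only if $V_\Sigma(\lambda)$ is $\gamma$-integrable for all $\gamma\in\Pi$. For fixed $\gamma$, the set of $\lambda$ for which $V_\Sigma(\lambda)$ is $\gamma$-integrable is closed under addition.
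\end{lemma}

\begin{proof}
Suppose that $V$ is generated by a highest weight vector $v$ of weight $\lambda$ and that $0\ne\psi\in(V^*)^\k$. Then $V=\UU\k\,v$, so $\psi(v)\ne0$, and the image of \eqref{e:coeff} is $V_\Sigma(\lambda)$. Thus $\lambda\in P^+_\Sigma$ exactly when $V_\Sigma(\lambda)$ is finite-dimensional, and in that case it is $\gamma$-integrable for all $\gamma$.

Conversely, assume integrability for all $\gamma$. The module $V_0=\UU\g_{\ol0}\,f_\Sigma^\lambda$ has finite-dimensional weight spaces, and its weights lie in $\lambda-\N\Delta_0^+$. By $\mathfrak{sl}(2)$ theory they are permuted by the Weyl group of $\Delta_0$. So they also lie in $w_0\lambda+\N\Delta_0^+$, where $w_0$ is the longest element, and they are finite in number. Hence $V_0$ is finite-dimensional, and by PBW so is $V_\Sigma(\lambda)$.

For the last claim, the map \eqref{e:coeff} attached to $\varphi\otimes\varphi$ sends $f_\Sigma^\lambda\otimes f_\Sigma^\mu$ to $f_\Sigma^{\lambda+\mu}$, by \eqref{e:unique}.
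\end{proof}

\subsection{Singular reflections of highest weights}

\begin{lemma}\label{l:product}
Let $f=f^\lambda_\Sigma$ and $\beta\in\Delta_\Sigma^+$. Let $Y$ be a point of $\g_{-\beta}$ and put $X=-\theta Y$. Then $\varphi(Y^{k}f)=0$ for odd $k$, and
\[
\varphi(Y^{2j}f)=(X,Y)^j\prod_{i=0}^{j-1}(2i+1)(\lambda-i\beta,\beta).
\]
\end{lemma}

\begin{proof}
By \eqref{e:XY} and $Xf=0$, we have $\varphi(Yf)=0$ and
\[
\varphi(Y^{k+2}f)=\varphi(XY^{k+1}f)=\sum_{i=0}^k\varphi(Y^{k-i}[X,Y]Y^if)
=(k+1)\big(\lambda-\tfrac k2\beta,\beta\big)(X,Y)\,\varphi(Y^kf).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:singular}
If $\alpha\in\Sigma$ is singular, then $V_{r_\alpha\Sigma}(r_\alpha\lambda)\sub V_\Sigma(\lambda)$. Equality holds if $\lambda$ is not $\alpha$-critical.
\end{lemma}

\begin{proof}
Write $f=f_\Sigma^\lambda$, $n=n_\alpha$ and $d=d_\alpha(\lambda)$. The space $\g_{-\alpha}$ is odd and abelian, so $\UU\g_{-\alpha}=\Lambda\g_{-\alpha}$. Let $k$ be maximal with $W=(\Lambda^k\g_{-\alpha})f\neq0$. By maximality and \eqref{e:wall}, $W$ is killed by $\n_{r_\alpha\Sigma}$. So \eqref{e:unique} gives $W=\Bbbk f_{r_\alpha\Sigma}^{\lambda-k\alpha}$ and $\varphi(W)\ne0$.

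Take $Y=\sum_{i=1}^{2n}\xi_i\otimes y_i$, where the $y_i$ are a basis of $\g_{-\alpha}$ and the $\xi_i$ are distinct generators of $R$. The coefficients of $Y^j$ span $\Lambda^j\g_{-\alpha}$, so $k$ is the largest integer with $\varphi(Y^kf)\ne0$. Now $(X,Y)$ is a nondegenerate $2$-form in the $\xi_i$, so $(X,Y)^j\ne0$ exactly for $j\le n$. Lemma \ref{l:product} gives $k=2d$, which proves the inclusion.

For non-critical $\lambda$ we claim that $d_{-\alpha}(r_\alpha\lambda)=d$. This is clear if $\alpha$ is isotropic. Otherwise $\la r_\alpha\lambda,-\alpha\ra=2d-\la\lambda,\alpha\ra$. If $d<n$, this number equals $d$. If $d=n$, it lies in $\{0,\dots,n-1\}$ only for critical $\lambda$. The claim follows. Thus $r_{-\alpha}r_\alpha\lambda=\lambda$, and the first part gives the opposite inclusion.
\end{proof}

\subsection{Rank one integrability}

\begin{lemma}\label{l:regular}
Let $\gamma\in\Pi$. If $V_\Sigma(\lambda)$ is $\gamma$-integrable, then $\la\lambda,\gamma\ra\in\N$. The converse holds if $\gamma$ or $\gamma/2$ lies in $\Sigma$.
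\end{lemma}

\begin{proof}
The first statement is Lemma \ref{l:product} with $Y=y_\gamma$. For the converse, Lemma \ref{l:int} allows us to assume that $\la\lambda,\gamma\ra\in\{0,1\}$.

Put $\alpha=\gamma/2$, whether or not this is a root. Rescale the form so that $(\alpha,\alpha)=1$, and set $t=t_\alpha$, $c=\lambda(t)\in\{0,2\}$ and $f=f_\Sigma^\lambda$. The space
\[
\l=\g_{-2\alpha}\oplus\g_{-\alpha}\oplus\m\oplus\Bbbk t\oplus\g_\alpha\oplus\g_{2\alpha}
\]
is the orthogonal complement of $\ker\gamma\sub\a$ in the centralizer of $\ker\gamma$, so it is a $\theta$-stable subalgebra. Write $\k'=\l\cap\k$ and $\p'=\l\cap\p$. It suffices to show that $W=\UU\l\,f=\UU\k'\,f$ is finite-dimensional. We claim that
\begin{equation}\label{e:cubic}
\varphi(P^3f)=4(P,P)\,\varphi(Pf)\qquad\text{for every point $P$ of }\p'.
\end{equation}

Write $P=ht+X+Y$, where $h\in R_{\ol0}$, $X=X_1+X_2$ with $X_j$ a point of $\g_{j\alpha}$, and $Y=Y_1+Y_2$ with $Y_j=-\theta X_j$. Put $q_j=(X_j,Y_j)$, $B=ht+2X$, and
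\[
Q=[B,P]=2[X,Y]-h\sum_jj(X_j+Y_j).
\]
Then $P-B$ is a point of $\k$, $Bf=chf$, and $\varphi(Zf)=c\,(t,Z)$ for every point $Z$ of $\l$. Therefore
\[
\varphi(PZf)=\varphi(BZf)=c\,(t,[B,Z])+c^2h\,(t,Z).
\]
We use this for $Z=P$ and $Z=Q$. Since $BP^2=P^2B+2PQ-[P,Q]$, we obtain
\[
\varphi(P^3f)=\varphi(BP^2f)=c^3h^3+3c^2h\,(t,Q)+c\,([t,2B-P],Q).
\]
Here $(t,Q)=2q_1+4q_2$ and $[t,2B-P]=\sum_jj(3X_j+Y_j)$. As $3\alpha$ is not a root, $[X_j,X]=[Y_j,Y]=0$, so $X_j$ and $Y_j$ are orthogonal to $[X,Y]$. It follows that $([t,2B-P],Q)=-4h(q_1+4q_2)$. For $c=2$ we get
\[
\varphi(P^3f)=8h(h^2+2q_1+2q_2)=4(P,P)\cdot2h,
\]
and for $c=0$ both sides of \eqref{e:cubic} vanish. This proves the claim.

Let $J\sub\UU\l$ be the image of the supersymmetric tensors in $(\p')^{\otimes3}$ under the map $x\otimes y\otimes z\mapsto xyz-4(x,y)z$. Then \eqref{e:cubic} says that $\varphi(Jf)=0$. Since $[\k',J]\sub J$ and $W=\UU\k'f$, we get $\varphi(JW)=0$. So every $w\in W$, viewed as a linear form, vanishes on the right ideal $(\k'+J)\,\UU\l$. This ideal has finite codimension in $\UU\l$, because its associated graded ideal contains $\k'$ and $S^3\p'$.

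It remains to see that restriction $W\to(\UU\l)^*$ is injective. Its kernel is stable under $\l$, and hence under $\a$, since $\ker\gamma$ acts on $W$ by scalars. If the kernel were nonzero, a vector of highest weight in it would be killed by $\n_\Sigma$, by \eqref{e:wall}, and would vanish at $1$. This contradicts \eqref{e:unique}.
\end{proof}

\subsection{Critical weights}
Let $\alpha_1,\dots,\alpha_l$ be the chain fixed for $\gamma\in\Pi$. Put $\lambda_0=\lambda$ and $\lambda_i=r_{\alpha_i}\lambda_{i-1}$, so that $\lambda_l=\lambda^\gamma$. Call step $i$ \emph{short} if $d_{\alpha_i}(\lambda_{i-1})<n_{\alpha_i}$, and \emph{critical} if $\lambda_{i-1}$ is $\alpha_i$-critical. No step is both.

\begin{lemma}\label{l:span}
Let $\lambda\in P^+_\Pi$. The root of a critical step is never in the span of $\gamma$ and the roots of the short steps.
\end{lemma}

\begin{proof}
In cases (a) and (c) of Section \ref{s:chains} this follows from linear independence. Consider case (b). Let $b_1\ge\dots\ge b_s\ge0$ be the coefficients of the $\nu_j$ in $\lambda$. Let $u$ be the current coefficient of $\epsilon_r$, an integer that never increases along the chain. In the three stages of the chain, the value $\la\lambda_{i-1},\alpha_i\ra$ is respectively
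\[
2u+b_j,\qquad u,\qquad 2u-b_j'\quad\text{with }b_j'\in\{b_j,b_j+2\}.
\]
In the first stage the values do not increase, and a step is short for the value $0$ and critical for the value $2$.

If the value $2$ occurs in the first stage, then $u\le1$ at that step, and $u$ then drops by $2$. All later values are negative, so no step is short, and a singular root is not a multiple of $\gamma$. If $0$ occurs in the first stage and $2$ does not, then $u\le0$ from that step on, so no step is critical. If neither occurs, all short and critical steps are in the last two stages, whose roots together with $\gamma$ are linearly independent.
\end{proof}

\begin{prop}\label{p:chain}
If $\lambda\in P_\Pi^+$ and $\la\lambda^\gamma,\gamma\ra\in\N$, then $V_\Sigma(\lambda)$ is $\gamma$-integrable.
\end{prop}

\begin{proof}
By Lemma \ref{l:span} there is a $\mu\in\a^*$ that is orthogonal to $\gamma$ and to the roots of the short steps, but not to the root of any critical step. Let $z\in\Bbbk$. If $(\mu,\alpha_i)=0$, adding $z\mu$ to $\lambda_{i-1}$ does not affect step $i$, which is not critical. If $(\mu,\alpha_i)\ne0$, step $i$ is not short, and after adding $z\mu$ it is neither short nor critical, except for finitely many $z$. So for all but finitely many $z$ we have $r_{\alpha_i}(\lambda_{i-1}+z\mu)=\lambda_i+z\mu$ for every $i$, with no critical step. For these $z$, Lemma \ref{l:singular} gives
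\[
V_\Sigma(\lambda+z\mu)=V_{\Sigma_l}(\lambda^\gamma+z\mu),
\]
and this module is $\gamma$-integrable by Lemma \ref{l:regular}.

Now $f_\Sigma^{\lambda+z\mu}$ is an $\mathfrak{sl}(2)$ highest weight vector whose weight $N=2\la\lambda,\gamma\ra$ does not depend on $z$. For the above $z$ it is therefore killed by $y_\gamma^{N+1}$, that is,
\[
f_\Sigma^{\lambda+z\mu}(u\,y_\gamma^{N+1})=0\qquad\text{for all }u\in\UU\g .
\]
For each $u$ the left side is a polynomial in $z$, so it also vanishes at $z=0$.
\end{proof}

\begin{proof}[Proof of the equivalence in Theorem \ref{main}]
If (1) holds, then $V_\Sigma(\lambda)$ is finite-dimensional. By Lemma \ref{l:singular}, so is $V_{\Sigma'}(\lambda')$ for each $(\Sigma',\lambda')$ reached by singular reflections, and Lemma \ref{l:regular} gives (2). Clearly (2) implies (3). Finally, (3) implies (1) by Proposition \ref{p:chain} and Lemma \ref{l:int}.
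\end{proof}

\section{Explicit computations of spherical weights}

\subsection{Table of $P_\Sigma^+$}
Write $\lambda=\sum a_i\epsilon_i+\sum b_j\nu_j$, and let $\#a$ and $\#b$ be the numbers of nonzero $a_i$ and nonzero $b_j$. In rows 1--9 of Table \ref{t:weights}, the chamber is the one containing the generic elements that satisfy \eqref{e:order} and the stated inequality. In these rows $P_\Pi^+$ is defined by the third column together with
\[
a_i-a_{i+1}\in2\N,\qquad b_j-b_{j+1}\in2\N .
\]
The last column cuts out $P^+_\Sigma$ inside $P_\Pi^+$. A condition involving a coordinate that does not exist is omitted. In row 10, $\omega_1,\omega_2$ are the fundamental weights of $G_2$.

\begin{table}[ht]
\caption{Spherical weights}\label{t:weights}
\centering\footnotesize\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|l|l|}
\hline
row&chamber&$P_\Pi^+$&further conditions for $P_\Sigma^+$\\ \hline
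1&$\epsilon_r>\nu_1$&&none\\ \hline
2, 3&$\epsilon_r>\nu_1$&$a_r,b_s\in2\N$&$a_r\ge2\,\#b$\\ \hline
4&$\epsilon_r>\nu_1$&$a_r\in\N,\ b_s\in2\N$&$a_r\ge2\,\#b$ if $a_r$ is even, \ $a_r>2s$ if $a_r$ is odd\\ \hline
5&$\nu_s>\epsilon_1$&$a_{r-1}+a_r\in2\N$,&$b_s\ge2\,\#a$;\\
&&$b_s\in2\N$&$a_{r-1}+a_r\ge2p$ if $a_r<0$\\ \hline
6&$\epsilon_1>\nu_1$&$a_1,b_1\in2\N$&$a_1=0\Rightarrow b_1=0$\\
&$\epsilon_1<\nu_1$&&$b_1=0\Rightarrow a_1=0$\\ \hline
7&$\epsilon_1>\nu_1$&$a_1,b_1\in\N$&$\lambda=0$ or $a_1\ge2$\\
&$\epsilon_1<\nu_1$&&$\lambda=0$ or $b_1\ge2$\\ \hline
8&$\nu_1<\epsilon_1-\epsilon_2$&$a_2,b_1\in\N$&$a_1=a_2\Rightarrow b_1=0$\\
&$|\nu_1-\epsilon_1|<\epsilon_2$&&$a_2b_1\ne0$, or ($b_1=0$ and $a_1=a_2$)\\
&$\nu_1>\epsilon_1+\epsilon_2$&&$\lambda=0$, or $b_1\ge2$, or ($b_1=1$ and $a_1=a_2$)\\ \hline
9&$\epsilon_1<\epsilon_2+\epsilon_3$&$a_3\in\N$&$a_3=0\Rightarrow a_1=a_2$\\
&$\epsilon_1>\epsilon_2+\epsilon_3$&&$a_1=a_2\Rightarrow a_3=0$\\ \hline
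10&any&$2\N\,\omega_1+2\N\,\omega_2$&none\\ \hline
\end{tabular}
\end{table}

\subsection{Computations}
The third column is the definition of $P_\Pi^+$. Let $\lambda\in P^+_\Pi$. Since $\la2\alpha,\gamma\ra\in\Z$ for every root $\alpha$, the number $\la\lambda^\gamma,\gamma\ra$ is an integer. We need only decide when it is non-negative, for those $\gamma$ whose chain is not empty. In rows 1 and 10 there are no such $\gamma$.

\smallskip\noindent\emph{Rows 2--4.}
Here $\gamma$ is a multiple of $\epsilon_r$, with chain $\epsilon_r-\nu_1,\dots,\epsilon_r-\nu_s$. Step $j$ lowers the current coefficient $u$ of $\epsilon_r$ by $2$, unless $u+|\kappa|b_j=0$. The final coefficient is non-negative if $a_r\ge2s$. If $a_r<2s$, then after $k=\lfloor a_r/2\rfloor<s$ steps we reach $u\in\{0,1\}$. From $u=1$ the next step gives $-1$. From $u=0$ the coefficient stays non-negative exactly when $b_{k+1}=\dots=b_s=0$, that is, when $\#b\le k$.

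\smallskip\noindent\emph{Row 5.}
The chain for $2\nu_s$ is $\nu_s-\epsilon_1,\dots,\nu_s-\epsilon_r$. Step $i$ lowers the coefficient $u$ of $\nu_s$ by $2$, unless $u+2a_i=0$. As $b_s$ is even and $a_i\ge|a_{i+1}|$ for $i<r$, the same count gives $b_s\ge2\,\#a$. If $p>0$ and $r\ge2$, the chain for $\epsilon_{r-1}+\epsilon_r$ is $\epsilon_r$, and the condition is $a_{r-1}+a_r\ge2d_{\epsilon_r}(\lambda)$. For $a_r\ge0$ it holds because $d_{\epsilon_r}(\lambda)\le a_r$. For $a_r<0$ we have $d_{\epsilon_r}(\lambda)=p$.

\smallskip\noindent\emph{Rows 6 and 7.}
Let $\epsilon_1>\nu_1$, so that $\gamma$ is a multiple of $\epsilon_1$. In row 6 the reflection lowers $a_1$ by $2$ unless $a_1=\kappa b_1$. In row 7 we have $\alpha=\frac12(\epsilon_1-\nu_1)$ and $\la\lambda,\alpha\ra=-(a_1+3b_1)$, so $a_1$ is lowered by $2$ unless $\lambda=0$. In the other chamber $\gamma$ is a multiple of $\nu_1$. In row 6, $b_1$ is lowered by $2$ unless $a_1=\kappa b_1$. In row 7 it is lowered by $\min(2,a_1+3b_1)$.

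\smallskip\noindent\emph{Row 8.}
Let $\alpha=\frac12(\epsilon_1-\epsilon_2-\nu_1)$, so that $2(\lambda,\alpha)=a_1-a_2+3b_1$. Reflection in $\pm\alpha$ fixes $\lambda$ if $a_1=a_2$ and $b_1=0$. Otherwise it adds $\pm(-1,1,1)$ to $(a_1,a_2,b_1)$. In the first chamber we reflect in $\alpha$ and test $\epsilon_1-\epsilon_2$. In the second we reflect in $-\alpha$ and test $\epsilon_2$ and $\nu_1$. In the third we test $\nu_1$: a nonzero $\lambda$ goes first to $(a_1+1,a_2+1,b_1-1)$, and the last coordinate then drops by $1$ again unless $a_1-a_2+3(b_1-1)=0$.

\smallskip\noindent\emph{Row 9.}
Let $\alpha=\frac12(-\epsilon_1+\epsilon_2+\epsilon_3)$. Reflection in $\pm\alpha$ fixes $\lambda$ if $a_1=a_2+a_3$, and otherwise adds $\pm(1,-1,-1)$. In the first chamber we reflect in $\alpha$ and test $\epsilon_3$. In the second we reflect in $-\alpha$ and test $\epsilon_1-\epsilon_2$.

\smallskip
This establishes Table \ref{t:weights} and completes the proof of Theorem \ref{main}.

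\subsection{Comparison with the earlier table}\label{s:compare}
The first chamber in each row is the one used in \cite{Sh}. Apart from notation and the indexing in row 3, where $s=\lfloor m/2\rfloor$, our answers differ from Table 2 of the arXiv version of \cite{Sh} in four places. Each difference can be tested without Theorem \ref{main}.
\begin{enumerate}
\item In row 4, that table requires $a_r$ to be even. But for $r=1$, $s=0$, the standard module has a trivial $\k$-summand and highest weight $\epsilon_1$.
\item In row 5 with $p>0$, it leaves $a_r$ out of the count $\#a$. For $r=2$, $s=1$, this would admit $2\nu_1+2\epsilon_1+2\epsilon_2$, where $2\nu_1=\delta_1+\delta_2$ in the usual coordinates. The ordinary odd reflections in $\delta_2-\epsilon_1$ and $\delta_2-\epsilon_2$ make the coefficient of $\delta_2$ negative, so no finite-dimensional module has this highest weight.
\item In row 8, it excludes the nonzero weights with $a_1=a_2$ and $b_1=0$. But $\epsilon_1+\epsilon_2$ is the highest weight of the adjoint module, on which the centre of $\k$ gives a coinvariant.
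\item In row 9, its condition is the one belonging to the second chamber. In the first chamber it would admit $2\epsilon_1$, for which one ordinary odd reflection makes the coefficient of $\epsilon_3$ negative.
\end{enumerate}

\end{document}
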